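\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\src}{\mathrm{P}_{XY}}

\begin{document}

\title{The Amortized Cost of Secure Field Multiplication Using Correlated Sources and Unlimited Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Oblivious Linear Evaluation (OLE), two terminals obtain additive shares of the product of their private field elements. With information theoretic security, this consumes samples of a correlated source. Polynomial interpolation produces one OLE over $\F_{q^k}$ from $2k-1$ OLEs over a sufficiently large field $\F_q$, whereas the known entropy bounds only require about $k$. In this work, this gap is closed up to an additive constant, for arbitrary interactive protocols, with amortization and statistical errors allowed. For every finite source, the cost of an OLE over $\F_Q$ is shown to be at least $(1-o(1))\ln Q\,[1/H(X|Y)+1/H(Y|X)]$ as $Q\to\infty$. The two terms were previously known only as separate bounds. Their sum is tight up to an additive constant for OLE and vector OLE sources over large fields. For bit oblivious transfer, it asymptotically doubles the known lower bound. Finally, the classical entropy bound is shown to be loose for every conversion of OLE from a smaller to a larger field.
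\end{abstract}

\section{Introduction}

Two terminals that do not trust each other cannot multiply their private inputs with information theoretic security by noiseless communication alone. This becomes possible if they also observe a suitable correlated source, such as Oblivious Transfer (OT) \cite{kil,bea95}. For computation over a finite field, the basic operation is Oblivious Linear Evaluation (OLE) \cite{np,ips}. Since communication cannot replenish the source, the number of samples spent per OLE is the basic measure of efficiency.

Efficient protocols are obtained from multiplication algorithms. A bilinear algorithm which multiplies in $\F_{q^k}$ with $r$ products in $\F_q$ yields one OLE over $\F_{q^k}$ from $r$ OLEs over $\F_q$. Interpolation \cite{toom} gives $r=2k-1$ if $q\ge 2k-2$. Algebraic curves give $r=O(k)$ for every $q$ \cite{chud,ran}. Bilinear algorithms need $2k-1$ products per multiplication, even if many multiplications are performed together \cite{as}.

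However, a secure protocol need not be bilinear. It may use many rounds, non-linear coding over long blocks, and a small error. Lower bounds for general protocols were studied in \cite{bea96,dm,bm,ac13}. The monotones of Wolf and Wullschleger \cite{wow}, extended to statistical security in \cite{wiw}, show that an OLE over $\F_Q$ costs at least
\begin{equation}\label{eq:old}
\max\Big\{\frac{\ln Q}{H(X|Y)},\frac{\ln Q}{H(Y|X)},\frac{\ln Q}{I(X;Y)}\Big\}
\end{equation}
samples of a source $(X,Y)$. For the conversion above, this equals $k$. The region of tension \cite{pp} refines these monotones. As shown in Section~\ref{sec:res}, it still gives at most $(1+o(1))k$ for large $q$. To the best of our knowledge, it has remained open whether general protocols can save the missing factor of two.

In this work, it is shown that they cannot. Up to lower order terms, the first two expressions in \eqref{eq:old} may be added. For the proof, every source sample is leaked to one of the two terminals, as in the impossibility argument of \cite{dks}. Whichever way this is done, one factor of each product is exposed. This is the star structure of the OLE graph, which underlies the leakage bounds in \cite{bmn}.

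The main step is to bound how early long symbols can be decoded from randomly arriving short samples. For decoding thresholds which are fixed in advance, such a bound is known from priority encoding transmission \cite{pet}. Here the thresholds depend on the data and on the order of arrival, and decoding is only approximate. This is handled by combining Han's inequality \cite{han} and a derivative identity, familiar from the area theorem \cite{akt}, with a randomized decoder which is stable under the removal of one sample.

The model is given in Section~\ref{sec:mod}. Section~\ref{sec:res} states the results, and Section~\ref{sec:prf} contains their proofs. Section~\ref{sec:con} lists what remains open.

\emph{Notation:} Entropies are in nats, $h(\cdot)$ is the binary entropy function, and $x^+:=\max\{x,0\}$. All Random Variables (RVs) have finite alphabets. For $S\subset[n]:=\{1,\dots,n\}$, let $Y_S:=(Y_l)_{l\in S}$, $S^{\mathrm c}:=[n]\setminus S$ and $S-l:=S\setminus\{l\}$. The random set $S_s$ contains each $l\in[n]$ with probability $s$, independently of everything else. The Euclidean norm is denoted by $\|\cdot\|$. Throughout, $Q$ is a prime power and $K:=\ln Q$.

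\section{OLE Generation Model}\label{sec:mod}

Alice and Bob observe $X^n$ and $Y^n$ respectively, where the pairs $(X_l,Y_l)$ are independent with distribution $\src$. It is assumed that
\[
H_X:=H(X|Y)>0,\qquad H_Y:=H(Y|X)>0 .
\]
Let $N_X$ be the largest number of values of $X$ which are compatible with one value of $Y$. The number $N_Y$ is defined with the roles exchanged.

\begin{defn}
In an $(n,m)$ protocol, Alice and Bob hold independent local RVs $R_{\mathrm A}$ and $R_{\mathrm B}$ and exchange any finite number of messages over a noiseless channel. Each message is a function of the sender's observation, local RV, and the earlier messages. With transcript $F$, their views are
\[
U:=(X^n,R_{\mathrm A},F),\qquad V:=(Y^n,R_{\mathrm B},F).
\]
Alice computes $A^m,B^m\in\F_Q^m$ from $U$, and Bob computes $C^m,D^m\in\F_Q^m$ from $V$.
\end{defn}

The outputs $B_i$ and $D_i$ should be shares of $A_iC_i$, and each factor should be unknown to the other terminal.

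\begin{defn}\label{def:sec}
An $(n,m)$ protocol is $\epsilon$-secure if
\begin{align}
\frac1m\sum_{i=1}^m\Pr(B_i+D_i\ne A_iC_i)&\le\epsilon,\label{eq:cor}\\
\min\{H(C^m|U),H(A^m|V)\}&\ge(1-\epsilon)mK.\label{eq:pri}
\end{align}
\end{defn}

These requirements are weak, which only strengthens the lower bounds. The usual statistical security against honest-but-curious terminals with vanishing error implies them with $\epsilon\to0$. Protocols which make $n$ calls to OT or OLE with chosen inputs are covered, since each call can be replaced by one random instance \cite{bea95}.

\begin{defn}
A number $r$ is achievable if for every $\epsilon>0$ there is an $\epsilon$-secure $(n,m)$ protocol with $n/m\le r$. The cost $\Gamma(\src,Q)$ is the infimum of all achievable numbers.
\end{defn}

The following sources are of particular interest.

\begin{defn}
The vector OLE source $\mathfrak O_{q,\ell}$ is given by $X=(u,b)$ and $Y=(v,uv-b)$, where $u,b\in\F_{q^\ell}$ and $v\in\F_q$ are independent and uniform.
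\end{defn}

For this source, $N_X=q^\ell$, $N_Y=q$, $H_X=\ell\ln q$ and $H_Y=\ln q$. The source $\mathfrak O_{q,1}$ is OLE over $\F_q$, and $\mathfrak O_{2,1}$ is bit OT.

\section{OLE Cost Results}\label{sec:res}

The main result is a lower bound for every finite source.

\begin{thm}\label{thm:main}
It holds that
\begin{equation}\label{eq:main}
\Gamma(\src,Q)\ge\frac{K-\Delta_X}{H(X|Y)}+\frac{K-\Delta_Y}{H(Y|X)},
\end{equation}
where $\Delta_X:=\frac52\ln(N_XK^2/H_X)+16$ and $\Delta_Y:=\frac52\ln(N_YK^2/H_Y)+16$.
\end{thm}

\emph{Proof sketch:} Leak $Y_l$ to Alice for $l\in S_s$, and $X_l$ to Bob for all other $l$. By Lemma~\ref{lem:dic}, for a typical $i$, Alice learns $C_i$ or Bob learns $A_i$. Let $s$ grow from zero to one. By Lemma~\ref{lem:dec}, a typical $C_i$ stays unknown to Alice for a time of at least about $mK/(nH_Y)$. In the same way, $A_i$ is unknown to Bob for a time of at least about $mK/(nH_X)$. These periods do not overlap, so their lengths add up to at most one. \qed

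For bit OT and any field, including prime fields, \eqref{eq:main} gives
\begin{equation}\label{eq:bit}
\Gamma(\mathfrak O_{2,1},Q)\ge 2\log_2Q-10\log_2\log_2Q-49,
\end{equation}
whereas \eqref{eq:old} gives $\log_2Q$. The next theorem shows that neither term in \eqref{eq:main} can be increased by a constant factor.

\begin{thm}\label{thm:ext}
Let $\ell$ divide $k$, and let $\eta:=(5\ln(k^2\ln q)+32)/\ln q$. Then
\begin{equation}\label{eq:low}
\Gamma(\mathfrak O_{q,\ell},q^k)\ge k+\frac k\ell-5-\eta .
\end{equation}
If $q\ge k+k/\ell-2$, then also $\Gamma(\mathfrak O_{q,\ell},q^k)\le k+k/\ell-1$.
\end{thm}

Whenever the upper bound applies, $k\le q+1$ holds, so $\eta$ is bounded by an absolute constant. In particular,
\[
\Gamma(\mathfrak O_{q,1},q^k)=2k-O(1)\qquad\text{for } q\ge2k-2 .
\]
For fixed $k$, the term $\eta$ vanishes as $q\to\infty$. For fixed $q$ and growing $k$, the lower bound is $2k-O(\ln k)$.

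The region of tension cannot give this result. It is the set $\mathcal T(X;Y)$ of all triples which dominate
\[
\big(I(Y;J|X),\,I(X;J|Y),\,I(X;Y|J)\big)
\]
for some RV $J$. The bound of \cite{pp} requires that $r\mathcal T(X;Y)$ be contained in the region of the target. Time sharing between a constant $J$ and the two outputs shows that the target region contains every nonnegative triple with sum at least $K$.

For $\mathfrak O_{q,1}$, let $\tilde Y$ be a conditionally independent copy of $Y$ given $(X,J)$, and let $\beta:=\Pr(\tilde Y\ne Y)$. Two distinct values of $Y$ determine $X$. Hence
\begin{align*}
I(X;Y|J)&\ge I(X;\tilde Y|Y,J)\ge H(X|Y,J)-(1-\beta)\ln q,\\
H(Y|X,J)&\le\ln2+\beta\ln q .
\end{align*}
Every triple of the source therefore has sum at least $\ln(q/2)$. For $q>2$, the resulting bound on the cost of OLE over $\F_{q^k}$ is thus at most $k\ln q/\ln(q/2)$.

Theorem~\ref{thm:main} is intended for large $Q$. The last result also applies to small fields.

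\begin{thm}\label{thm:small}
For all prime powers $q$ and $Q$,
\[
\Gamma(\mathfrak O_{q,1},Q)\ge\frac{2-1/Q}{2-1/q}\cdot\frac{\ln Q}{\ln q}.
\]
\end{thm}

Hence \eqref{eq:old} is not tight for any $Q>q$. For example, an OLE over $\F_4$ costs between $7/3$ and $3$ bit OTs.

\section{Proofs}\label{sec:prf}

Subsection~\ref{sub:pre} collects three tools. The two main lemmas are proved in Subsection~\ref{sub:lem}, and the theorems in Subsection~\ref{sub:thm}.

\subsection{Preliminaries}\label{sub:pre}

The first lemma is the standard fact that interaction preserves conditional independence.

\begin{lem}\label{lem:ind}
For every $S\subset[n]$, the views $U$ and $V$ are conditionally independent given $J_S:=(F,Y_S,X_{S^{\mathrm c}})$.
\end{lem}

\begin{proof}
The event $F=f$ is the intersection of a condition on $(x^n,r_{\mathrm A})$ and a condition on $(y^n,r_{\mathrm B})$. For fixed $(f,y_S,x_{S^{\mathrm c}})$, the joint distribution is therefore a function of $(x_S,r_{\mathrm A})$ times a function of $(y_{S^{\mathrm c}},r_{\mathrm B})$.
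\end{proof}

The second is the Margulis--Russo formula. It follows by differentiating the weights $s^{|S|}(1-s)^{n-|S|}$.

\begin{lem}\label{lem:rus}
For every real function $f$ on the subsets of $[n]$,
\[
s\frac{d}{ds}\E f(S_s)=\E\sum_{l\in S_s}\big[f(S_s)-f(S_s-l)\big].
\]
\end{lem}

The third compares mutual information with Hellinger distance, in the manner of \cite{bir}.

\begin{lem}\label{lem:hel}
Let $Y$ take at most $N$ values, and let $Z$ be the output of a channel $W$ with input $Y$. Let $w_y:=(\sqrt{W(z|y)})_z$, and let $Y'$ be an independent copy of $Y$. Then for every $t\ge\mathrm e$,
\[
I(Y;Z)\le(5+\ln t)\,\omega+\frac Nt,\qquad \omega:=1-\E\langle w_Y,w_{Y'}\rangle .
\]
\end{lem}

\begin{proof}
For $L\ge0$ it holds that
\begin{equation}\label{eq:phi}
L\ln L-L+1\le(\sqrt L-1)^2\big(3+(\ln L)^+\big).
\end{equation}
Indeed, write $L=x^2$ and use $\ln x\le x-1$. For $x\le1$, the left hand side is at most $(x-1)^2(2x+1)$. For $x\ge1$, it equals
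\[
(x-1)^2\ln L+(4x-2)\ln x-x^2+1\le(x-1)^2(\ln L+3).
\]

Let $\mu$ be the distribution of $Y$, and set $\bar w:=\E w_Y$ and $\rho:=(\sqrt{\mathrm P_Z(z)})_z$. Then $\omega=1-\|\bar w\|^2=\E\|w_Y-\bar w\|^2$. By Jensen's inequality, $\rho\ge\bar w$ in every coordinate. Thus
\[
\E\|w_Y-\rho\|^2=2-2\langle\bar w,\rho\rangle\le2\omega .
\]
Moreover, $T_y:=\|(w_y-\rho)^+\|^2$ satisfies $T_y\le1$ and $\E T_Y\le\omega$.

Apply \eqref{eq:phi} to $L=W(z|y)/\mathrm P_Z(z)\le1/\mu(y)$ and average with the weights $\mu(y)\mathrm P_Z(z)$. This gives
\[
I(Y;Z)\le6\omega+\sum_y\mu(y)T_y\ln\frac1{\mu(y)} .
\]
The claim follows from $\ln(1/\mu(y))\le\ln t-1+1/(t\mu(y))$.
\end{proof}

\subsection{Dichotomy and Decoding Lemmas}\label{sub:lem}

Fix an $\epsilon$-secure $(n,m)$ protocol and $\delta\in(0,\frac12]$ such that
\[
K_\delta:=(1-\delta)K-h(\delta)>0 .
\]
For a distribution $p$ on $\F_Q$, define
\[
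a_c(p):=\frac{(p(c)-1+\delta)^+}{\delta},\qquad \Psi(p):=\sum_{c\in\F_Q}a_c(p)^2 .
\]
Each $a_c$ is convex with values in $[0,1]$, and at most one $a_c(p)$ is nonzero. The score $\Psi(p)\in[0,1]$ indicates whether $p$ is nearly a point mass.

Let $p_i^S$ be the conditional distribution of $C_i$ given $(U,Y_S)$, and set
\[
\psi_C(S):=\frac1m\sum_{i=1}^m\E\Psi(p_i^S),\qquad g_C(S):=\frac1mH(Y_S|U).
\]
Their averages are denoted by $\Phi_C(s):=\E\psi_C(S_s)$ and $G_C(s):=\E g_C(S_s)$. The functions $\psi_A,g_A,\Phi_A,G_A$ are defined in the same way, with $(A_i,V,X_S)$ in place of $(C_i,U,Y_S)$.

\begin{lem}\label{lem:dic}
For all $s\in[0,1]$,
\[
\Phi_C(s)+\Phi_A(1-s)\ge1-4\sqrt\epsilon/\delta .
\]
\end{lem}

\begin{proof}
Fix $S$ and $i$. Both $(U,Y_S)$ and $(V,X_{S^{\mathrm c}})$ determine $J_S$. By Lemma~\ref{lem:ind}, the distribution of $C_i$ given $(U,Y_S)$ and that of $A_i$ given $(V,X_{S^{\mathrm c}})$ equal their distributions given $J_S$.

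Condition on a value of $J_S$. Let $e$ be the conditional probability of $B_i+D_i\ne A_iC_i$. Let $1-\nu_C$ and $1-\nu_A$ be the largest conditional probabilities of a value of $C_i$ and of $A_i$ respectively.

Draw two copies $(A,B),(A',B')$ of $(A_i,B_i)$ and two copies $(C,D),(C',D')$ of $(C_i,D_i)$, all independently. By Lemma~\ref{lem:ind}, each of the four combinations violates the OLE equation with probability $e$. If all four equations hold, their alternating sum gives $(A-A')(C-C')=0$. Hence
\[
\nu_A\nu_C\le\Pr(A\ne A')\Pr(C\ne C')\le4e ,
\]
and $\min\{\nu_A,\nu_C\}\le2\sqrt e$.

Since $\Psi(p)\ge1-2(1-\max_cp(c))/\delta$, the two scores add up to at least $1-4\sqrt e/\delta$. Averaging over $J_S$ and $i$ with \eqref{eq:cor} and Jensen's inequality gives
\[
\psi_C(S)+\psi_A(S^{\mathrm c})\ge1-4\sqrt\epsilon/\delta .
\]
Finally, the complement of $S_s$ is distributed as $S_{1-s}$.
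\end{proof}

\begin{lem}\label{lem:dec}
Let $t\ge\mathrm e$, $\sigma\in(0,1)$ and $\kappa:=\frac52(5+\ln t)$.

a) For all $s\in[0,1]$, it holds that $G_C(s)\ge K_\delta\Phi_C(s)-\epsilon K$.

b) It holds that
\begin{multline}\label{eq:dec}
(K_\delta-\kappa)\Big(\Phi_C(1)+\int_\sigma^1\frac{\Phi_C(s)}{s^2}\,ds\Big)\\
\le\frac nm\Big(H_Y+\frac{N_Y}t\ln\frac1\sigma\Big)+\frac{\epsilon K}\sigma .
\end{multline}
Both statements also hold with $(A,H_X,N_X)$ in place of $(C,H_Y,N_Y)$.
\end{lem}

\begin{proof}
By symmetry, only $C$ is considered, and the subscript $C$ is dropped. Fix $S$ and define a randomized decoder as follows. Given $(U,Y_S)$, draw $Z_1,\dots,Z_m\in\F_Q\cup\{\perp\}$ independently with fresh randomness. Here $Z_i=c$ with probability $\sin^2(\frac\pi2a_c(p_i^S))$, and $Z_i=\perp$ otherwise.

a) Since $\sin(\frac\pi2a)\ge a$ on $[0,1]$, it holds that $\Pr(Z_i\ne\perp)\ge\E\Psi(p_i^S)$. The value $c$ is output only if $p_i^S(c)>1-\delta$. Fano's inequality therefore gives
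\[
H(C_i|Z_i)\le K-K_\delta\Pr(Z_i\ne\perp).
\]
The RVs $Z^m$ and $C^m$ are conditionally independent given $(U,Y_S)$. With \eqref{eq:pri}, it follows that
\begin{align}
I(Y_S;Z^m|U)&\ge I(C^m;Z^m|U)\nonumber\\
&\ge H(C^m|U)-\sum_iH(C_i|Z_i)\nonumber\\
&\ge m\big(K_\delta\psi(S)-\epsilon K\big).\label{eq:inf}
\end{align}
The left hand side is at most $mg(S)$. Averaging over $S=S_s$ proves a).

b) In the first step, it is shown that for every $l\in S$,
\begin{equation}\label{eq:sta}
I(Y_l;Z^m|U,Y_{S-l})\le\kappa m\big[\psi(S)-\psi(S-l)\big]+\frac{N_Y}t .
\end{equation}
Condition on a value of $(U,Y_{S-l})$. Since $U$ contains $X_l$, the RV $Y_l$ takes at most $N_Y$ values. The distribution $p_i^S$ is a function of $Y_l$ with mean $p_i^{S-l}$.

The square root of the distribution of $Z_i$ is the unit vector
\[
w_i=\cos\theta\cdot e_\perp+\sin\theta\cdot e_c ,
\]
where $c$ maximizes $p_i^S$, $\theta=\frac\pi2a_c(p_i^S)$, and $e_\perp,e_c$ are standard basis vectors. Let primes refer to an independent copy of $Y_l$. If $c=c'$, then
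\[
1-\langle w_i,w_i'\rangle=1-\cos(\theta-\theta')\le\tfrac12(\theta-\theta')^2 .
\]
If $c\ne c'$, then
\[
1-\langle w_i,w_i'\rangle=1-\cos\theta\cos\theta'\le\tfrac12(\theta^2+\theta'^2).
\]
In both cases, the right hand side equals $\frac{\pi^2}8\sum_c(a_{i,c}-a'_{i,c})^2$, where $a_{i,c}:=a_c(p_i^S)$.

The channel from $Y_l$ to $Z^m$ is a product over $i$, and $1-\prod_ix_i\le\sum_i(1-x_i)$ for $x_i\in[0,1]$. The quantity $\omega$ of Lemma~\ref{lem:hel} thus satisfies
\[
\omega\le\frac{\pi^2}4\sum_{i,c}\operatorname{Var}(a_{i,c})
\le\frac52\sum_i\big[\E\Psi(p_i^S)-\Psi(p_i^{S-l})\big].
\]
The last inequality uses $\E a_{i,c}\ge a_c(p_i^{S-l})\ge0$, which holds by convexity. Applying Lemma~\ref{lem:hel} and averaging over $(U,Y_{S-l})$ proves \eqref{eq:sta}.

In the second step, a differential inequality is derived. The chain rule gives Han's inequality
\[
\sum_{l\in S}H(Y_l|U,Y_{S-l},Z^m)\le H(Y_S|U,Z^m),
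\]
which can be written as
\begin{multline*}
\sum_{l\in S}H(Y_l|U,Y_{S-l})\le H(Y_S|U)-I(Y_S;Z^m|U)\\
+\sum_{l\in S}I(Y_l;Z^m|U,Y_{S-l}).
\end{multline*}
Insert \eqref{eq:inf} and \eqref{eq:sta}, divide by $m$, and average over $S=S_s$. By Lemma~\ref{lem:rus},
\[
sG'(s)\le G(s)-K_\delta\Phi(s)+\epsilon K+\kappa s\Phi'(s)+s\frac{nN_Y}{mt}.
\]
Dividing by $s^2$ yields
\[
\Big(\frac{G(s)}s\Big)'\le-\frac{K_\delta\Phi(s)}{s^2}+\frac{\epsilon K}{s^2}+\frac{\kappa\Phi'(s)}s+\frac{nN_Y}{mts}.
\]
Integrate over $[\sigma,1]$. Integration by parts gives
\[
\int_\sigma^1\frac{\Phi'(s)}s\,ds\le\Phi(1)+\int_\sigma^1\frac{\Phi(s)}{s^2}\,ds .
\]
Furthermore, $H(Y_S|U)\le|S|H_Y$ implies $G(\sigma)/\sigma\le nH_Y/m$, and part a) gives $G(1)\ge K_\delta\Phi(1)-\epsilon K$. Combining these relations proves \eqref{eq:dec}.
\end{proof}

\subsection{Proof of Main Results}\label{sub:thm}

In the converse proofs, $r$ is an achievable number. For each small $\epsilon$, an $\epsilon$-secure protocol with $n/m\le r$ is fixed, and $\delta:=\epsilon^{1/4}$. The symbol $o(1)$ denotes terms which vanish as $\epsilon\to0$, uniformly in $n$ and $m$. Then $K_\delta=K-o(1)$.

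Since $G_A(0)=G_C(0)=0$, Lemma~\ref{lem:dec}a shows that $\Phi_A(0)$ and $\Phi_C(0)$ are $o(1)$. By Lemma~\ref{lem:dic},
\begin{equation}\label{eq:one}
\Phi_C(1)=1-o(1),\qquad\Phi_A(1)=1-o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $N_Y/H_Y\ge N_Y/\ln N_Y\ge\mathrm e$, and likewise for $X$. For $Q=2$, the right hand side of \eqref{eq:main} is therefore negative. Let $Q\ge3$, so that $K>1$. Set $\sigma:=1/K$ and
\[
\tau_C:=\sigma+\int_\sigma^1\big(1-\Phi_C(s)\big)\,ds\in[\sigma,1],
\]
and define $\tau_A$ in the same way. By Lemma~\ref{lem:dic},
\begin{equation}\label{eq:sum}
\tau_C+\tau_A\le1+\frac2K+o(1).
\end{equation}
Since $s^{-2}$ is decreasing and $0\le\Phi_C\le1$,
\begin{align*}
&\int_\sigma^1\frac{\Phi_C(s)}{s^2}\,ds-\int_{\tau_C}^1\frac{ds}{s^2}\\
&\quad\ge\frac1{\tau_C^2}\Big(\int_\sigma^{\tau_C}\Phi_C(s)\,ds-\int_{\tau_C}^1(1-\Phi_C(s))\,ds\Big)=0 .
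\end{align*}
With \eqref{eq:one}, the second factor on the left hand side of \eqref{eq:dec} is thus at least $1/\tau_C-o(1)$.

Apply Lemma~\ref{lem:dec}b with $t:=N_YK^2/H_Y\ge\mathrm e$, and denote the corresponding $\kappa$ by $\kappa_Y$. Then $(N_Y/t)\ln(1/\sigma)\le H_Y/K$, and it follows that
\[
\frac{(K-\kappa_Y)^+}{H_Y}\le r\,\tau_C\Big(1+\frac1K\Big)+o(1).
\]
If $K\le\kappa_Y$, this inequality is trivial. The same inequality holds for $\kappa_X$, $H_X$ and $\tau_A$. Adding them, using \eqref{eq:sum}, and letting $\epsilon\to0$ gives
\[
\frac{(K-\kappa_X)^+}{H_X}+\frac{(K-\kappa_Y)^+}{H_Y}\le r\Big(1+\frac1K\Big)\Big(1+\frac2K\Big).
\]
The reciprocal of $(1+1/K)(1+2/K)$ is at least $1-3/K$. Moreover, $(K-\kappa)^+(1-3/K)\ge K-\kappa-3$ for $\kappa\ge0$. Since $\kappa_X+3\le\Delta_X$ and $\kappa_Y+3\le\Delta_Y$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
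For $\mathfrak O_{q,\ell}$ and $K=k\ln q$, it holds that
\[
\Delta_Y=\tfrac52\ln(qk^2\ln q)+16,\qquad \Delta_X\le\ell\Delta_Y .
\]
Theorem~\ref{thm:main} gives the lower bound $k+k/\ell-2\Delta_Y/\ln q$, which is \eqref{eq:low}.

The upper bound is the classical interpolation method and is included for completeness. Let $\xi$ generate $\F_{q^k}$ over $\F_q$. Alice and Bob choose $A$ and $C$ uniformly and write $A=\alpha(\xi)$ and $C=\gamma(\xi)$. Here $\alpha\in\F_{q^\ell}[x]$ has degree below $k/\ell$, and $\gamma\in\F_q[x]$ has degree below $k$.

Take $k+k/\ell-1$ points $z\in\F_q\cup\{\infty\}$, where evaluation at $\infty$ returns the coefficient of the highest allowed degree. By interpolation of $\alpha\gamma$,
\[
AC=\sum_z\lambda_z\,\alpha(z)\gamma(z)
\]
with public constants $\lambda_z\in\F_{q^k}$.

For each $z$, one fresh sample $X=(u,b)$, $Y=(v,d)$ with $b+d=uv$ is used. Alice sends $e:=\alpha(z)-u$ and Bob sends $f:=\gamma(z)-v$. Then $b+\alpha(z)f$ and $d+ev$ are additive shares of $\alpha(z)\gamma(z)$. Their combinations with the coefficients $\lambda_z$ are the outputs $B$ and $D$. The mask $u$ is uniform and independent of $Y$, and $v$ is uniform and independent of $X$. Hence the protocol is $0$-secure.
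\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\tilde V=(\tilde Y^n,\tilde R_{\mathrm B},F)$ be a conditionally independent copy of $V$ given $U$, with outputs $\tilde C^m,\tilde D^m$. Write $Y_l=(v_l,d_l)$.

Given $U$, the RVs $v_l$ and $\tilde v_l$ are independent and identically distributed, so they agree with probability at least $1/q$. In that case, $d_l=\tilde d_l$ holds as well. Therefore
\begin{equation}\label{eq:up}
H(\tilde Y^n|Y^n)\le\sum_lH(\tilde Y_l|Y_l)\le n(2-1/q)\ln q .
\end{equation}

By Lemma~\ref{lem:ind} with $S=[n]$, the RV $\tilde R_{\mathrm B}$ is independent of $(U,V)$ given $(\tilde Y^n,F)$. Thus
\begin{align}
H(\tilde Y^n|Y^n)&\ge H(\tilde Y^n|U,V)+I(U;\tilde Y^n|V)\nonumber\\
&=H(Y^n|U)+I(U;\tilde V|V)\nonumber\\
&\ge H(Y^n|U)+H(A^m|V)-\sum_iH(A_i|V,\tilde V).\label{eq:dn}
\end{align}
By Lemma~\ref{lem:dec}a and \eqref{eq:one}, the first term is at least $m(K-o(1))$. By \eqref{eq:pri}, so is the second.

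If $C_i\ne\tilde C_i$ and both copies satisfy the OLE equation, then $A_i=(D_i-\tilde D_i)/(C_i-\tilde C_i)$. With \eqref{eq:cor}, this gives
\[
\frac1m\sum_iH(A_i|V,\tilde V)\le\frac Km\sum_i\Pr(C_i=\tilde C_i)+h(2\epsilon)+2\epsilon K .
\]
By Pinsker's inequality,
\[
\Pr(C_i=\tilde C_i)\le1/Q+2\big(K-H(C_i|U)\big),
\]
and by \eqref{eq:pri}, the average of the right hand side over $i$ is at most $1/Q+2\epsilon K$.

Hence \eqref{eq:dn} is at least $m((2-1/Q)K-o(1))$. Comparison with \eqref{eq:up} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:con}

The cost of OLE over a large field was bounded from below by the sum of two entropy terms, for every finite source and every interactive protocol. For OLE and vector OLE sources whose base field permits interpolation, this determines the amortized cost up to an additive constant. In this range, interaction, block coding and statistical errors together save only a bounded number of samples per product.

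Two questions are not settled here. The first is whether the cost for $q\ge2k-2$ is exactly $2k-1$. The second is the leading constant for a fixed small base field. For bit OT, \eqref{eq:bit} raises its lower bound from $1$ to $2$, but no matching protocol is known.

\end{document}
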